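# Rainbow independent sets in graphs of bounded degree: the Aharoni–Briggs–Kim–Kim conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni, Briggs, Kim and Kim conjectured that any $\lceil(\Delta+1)/2\rceil(n-1)+1$ independent $n$-sets in a graph of maximum degree $\Delta$ have a rainbow independent $n$-set. We disprove this for every $\Delta\ge11$ (with $n$ large) and for every $n\ge12$ (with $\Delta$ large). The correct threshold is $(1-o(1))\Delta n$ as $\Delta,n\to\infty$, twice the conjectured value. When also $\Delta/\sqrt n\to\infty$, it is $\Delta n-(2+o(1))\Delta\sqrt n$. The upper bound adapts the circuit exchange in Chappell's matroid generalization of Drisko's theorem.

## 1. Introduction

We call independent sets of a graph *stable*, and reserve the word "independent" for matroids. Let $I_1,\dots,I_M$ be sets, not necessarily distinct, which we call *colours*. A set is *rainbow* if its elements can be assigned distinct indices $c$ so that each element lies in its $I_c$.

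For $m\le n$, let $f_\Delta(n,m)$ be the least $M$ such that any $M$ stable $n$-sets in a graph of maximum degree at most $\Delta$ have a rainbow stable $m$-set. Put $f_\Delta(n)=f_\Delta(n,n)$.

**Conjecture** (Aharoni, Briggs, Kim and Kim [1]; see also [2, 7]).
$$f_\Delta(n)=\left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)+1 .$$

### Previous results

The best general bounds I know of are those of [1]:
$$\left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)+1\ \le\ f_\Delta(n)\ \le\ \Delta(n-1)+1. \tag{1}$$
The conjecture was proved in [1] for $\Delta\le2$ and for $n\le3$. Kim and Lew [7] proved the upper bound $\lfloor(\Delta/2+1)(n-1)\rfloor+1$ for claw-free graphs, which confirms the conjectured bound in that class for even $\Delta$. They also refuted a topological strengthening for $\Delta=3$, leaving the conjecture itself open.

The general form of the conjecture [1, 2] states that
$$f_\Delta(n,m)\le\left\lceil\frac{\Delta+1}{n-m+2}\right\rceil(m-1)+1. \tag{2}$$
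See [8, 9] for work on the case $\Delta=2$.

### New results

**Theorem 1.** The conjecture is false.

(a) For every $\Delta\ge11$,
$$f_\Delta(n)\ge\frac{(\Delta-1)(\Delta+4)}{\Delta+12}\,n-O_\Delta(1).$$
The coefficient of $n$ exceeds both $\Delta/2+1$ and $\Delta-9$.

(b) The conjecture fails whenever $n\ge12$ and $\Delta\ge1500$. Also $f_{294}(12)\ge1633$, whereas the conjectured value is $1629$.

**Theorem 2.** There is an absolute constant $C$ such that, for all $\Delta,n\ge2$,
$$\Delta n-2\Delta\sqrt n-C\left(\Delta+n+\Delta^{1/2}n^{3/4}\right)\ \le\ f_\Delta(n)\ \le\ \Delta n-2\Delta\sqrt n+14\Delta+4n .$$
In particular, $f_\Delta(n)=(1-o(1))\Delta n$ as $\Delta,n\to\infty$. If also $\Delta/\sqrt n\to\infty$, then
$$f_\Delta(n)=\Delta n-(2+o(1))\Delta\sqrt n .$$

In the last range, Theorem 2 improves both sides of (1).

**Theorem 3.** For every $\Delta\ge19$ there is a constant $C_\Delta$ such that, for all $m\le n$,
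$$f_\Delta(n,m)\ge(\Delta-17)n-C_\Delta(n-m+1).$$

Since $f_\Delta(n,m)\le f_\Delta(m)\le\Delta m$, this gives $f_\Delta(n,m)=(\Delta-O(1))m$ for fixed $\Delta$ and $n-m=o(m)$. By contrast, (2) predicts that $m$ sets suffice once $n-m\ge\Delta-1$.

### Method and credit

Chappell's proof [4] of a matroid version of Drisko's theorem [5] rests on one observation. Exchanging elements of a circuit does not change the span. Hence partial transversals that miss different columns can share one span, and an entry outside that span, in any of those columns, completes one of them.

We apply this observation to the transversal matroid of the colours. If a stable $n$-set has maximum rank, then none of its circuit elements can be exchanged for a vertex outside its span. This forces many edges, and counting them along a sequence of such sets gives the upper bound.

The lower bounds use the cyclic propagation in Drisko's extremal example [4, Example 1.2], which [1] extended to powers of cycles. The new feature is that one rigid *controller* serves many blocks and activates only one at a time, so the blocks share its cost. We also use the standard clause gadget from the reduction of satisfiability to stable sets, and a count of private neighbours due to Fajtlowicz [6].

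## 2. The upper bound

Take $M$ stable $n$-sets with no rainbow stable $n$-set, in a graph of maximum degree at most $\Delta$. Let $R$ be a largest rainbow stable set, so $|R|\le n-1$. Discard $|R|$ colours that represent $R$, and call the remaining colours $I_1,\dots,I_h$. Thus $M\le h+n-1$. Put
$$U=I_1\cup\dots\cup I_h,\qquad D=(\Delta+1)n-h .$$
We shall prove that
$$D\ge2\Delta\sqrt n-14\Delta-2n. \tag{3}$$
Since $M+1\le(\Delta+2)n-D$, this gives the upper bound in Theorem 2.

The subsets of $U$ that are rainbow for $I_1,\dots,I_h$ are the independent sets of a transversal matroid. Rank, span and circuits refer to this matroid. Fix a basis $W$. If a representation of $W$ left a colour $I_c$ unused, maximality would give $I_c\subseteq W$, and $I_c$ would be a rainbow stable $n$-set. Hence $|W|=h$.

By maximality of $R$, every vertex of $U\setminus R$ has a neighbour in $R$. So $|U|\le(\Delta+1)n$, and
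$$|U\setminus W|\le D. \tag{4}$$

### Step 1: cliques in the basis

For $r\in R$, let $Q_r$ be the set of vertices of $W\setminus R$ whose only neighbour in $R$ is $r$. These sets are disjoint. Each is a clique: if $u,v\in Q_r$ were distinct and nonadjacent, then $R-r+u+v$ would be a larger rainbow stable set for the original family.

Counting edges between $R$ and $W\setminus R$ gives $2|W\setminus R|-\sum_r|Q_r|\le\Delta n$. Since $|W\setminus R|\ge h-n=\Delta n-D$,
$$\sum_r|Q_r|\ge\Delta n-2D. \tag{5}$$

### Step 2: circuits covering most of the basis

Put $U_1=U$. As long as $U_j$ contains a stable $n$-set, choose one of maximum rank and call it $S_j$. Let $C_j$ be the union of the circuits contained in $S_j$, and put
$$\nu_j=n-\operatorname{rank}(S_j),\qquad Z_j=C_j\setminus W,\qquad U_{j+1}=U_j\setminus Z_j .$$
A circuit in $S_j\setminus Z_j$ would lie in $W$, so $S_j\setminus Z_j$ is independent. Hence $|Z_j|\ge\nu_j\ge1$, and the process ends. Every $U_j$ contains $W$. The sets $Z_j$ are disjoint subsets of $U\setminus W$, so (4) gives
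$$\sum_j\nu_j\le D. \tag{6}$$

When the process ends no stable $n$-set remains, so $\bigcup_j Z_j$ meets every colour. Choose a minimal index set $P$ such that $\bigcup_{j\in P}Z_j$ meets every colour, and put $p=|P|$. By minimality, for each $j\in P$ some colour meets $Z_j$ and no other $Z_i$ with $i\in P$. Choosing one vertex of $Z_j$ in that colour, for each $j\in P$, gives an independent set
$$Z\subseteq U\setminus W,\qquad |Z|=p .$$

Let $Y=\bigcup_{j\in P}C_j$. We claim that $|Y|\ge h$. Write $\Gamma(X)$ for the set of colours meeting $X$. Since $Y$ meets every colour, it suffices to show that $|\Gamma(X)|\le|X|$ whenever $X$ is a union of circuits.

We add one circuit at a time, starting from $X=\varnothing$. A circuit $C$ has $|\Gamma(C)|<|C|$ by Hall's theorem. If $C\not\subseteq X$, then $C\cap X$ is independent, so $|\Gamma(C\cap X)|\ge|C\cap X|$. Therefore
$$|\Gamma(X\cup C)|\le|\Gamma(X)|+|\Gamma(C)|-|\Gamma(C\cap X)|\le|X\cup C| ,$$
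which proves the claim.

It follows that $|W\setminus Y|\le|Y\setminus W|\le D$. By (5),
$$\sum_r|Q_r\cap Y|\ge\Delta n-3D. \tag{7}$$

### Step 3: the exchange

For $j\in P$, let $w_j$ be the total size of the cliques $Q_r$ that meet $C_j$. We claim that
$$w_j\le D+2n-p+\Delta\nu_j. \tag{8}$$

Extend a basis of $S_j$ to a maximal set $H\subseteq U$ that is both stable and independent. Then $|H|<n$. Let $F$ be the span of $H$, and put $A=H\cup S_j$. Then $A\subseteq F$ and $|A|\le n+\nu_j$. We make two observations.

*Every $v\in U\setminus F$ has a neighbour in $A$.* Otherwise $H+v$ would be stable and independent.

*If $Q_r$ meets $C_j$, then every $v\in Q_r\setminus F$ has at least two neighbours in $A$.* To see this, let $x\in Q_r\cap C_j$. Then $x\in F$, so $x\neq v$ and $x$ is a neighbour of $v$. Suppose it is the only neighbour of $v$ in $S_j$. Then $S_j-x+v$ is a stable $n$-set in $U_j$. Since $x$ lies in a circuit of $S_j$, the sets $S_j-x$ and $S_j$ have the same span, and $v$ is outside that span. So $S_j-x+v$ has larger rank than $S_j$, a contradiction.

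The flat $F$ has rank less than $n$, so it contains fewer than $n$ elements of each of the independent sets $W$ and $Z$. Counting edges between $A$ and $(W\cup Z)\setminus F$ now gives
$$(h-n)+(p-n)+(w_j-n)\le\Delta(n+\nu_j).$$
This is (8).

### Step 4: summation

Each $C_j$ is stable, so it meets each $Q_r$ in at most one vertex. Hence at least $|Q_r\cap Y|$ of the sets $C_j$, $j\in P$, meet $Q_r$. Using (6) and (8),
$$\sum_r|Q_r\cap Y|^2\le\sum_{j\in P}w_j\le p(D+2n-p)+\Delta D\le\left(\frac D2+n\right)^2+\Delta D\le\left(\frac D2+n+\Delta\right)^2 .$$
There are fewer than $n$ cliques $Q_r$. By (7) and the Cauchy–Schwarz inequality,
$$\Delta n-3D\le\sqrt n\left(\frac D2+n+\Delta\right).$$
If $D\ge2\Delta\sqrt n$, then (3) holds. Otherwise $3D/\sqrt n\le6\Delta$, so $\Delta\sqrt n-6\Delta\le D/2+n+\Delta$. This is again (3). ∎

## 3. Row systems

A *row system of order $k$* in a graph is a family of disjoint nonempty vertex sets, called *rows*, such that:

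* **(R1)** every stable $(k+1)$-set contains a row;
* **(R2)** every row lies in a stable $(k+1)$-set that meets no other row.

Its *value* is $\sum_\rho(|\rho|-1)$, summed over the rows. The system is *additive* if also:

* **(R3)** some stable $k$-set meets no row.

Let $g_\Delta(k)$ be the largest value of an additive row system of order $k$ in a graph of maximum degree at most $\Delta$.

**Lemma 4.** If a graph of maximum degree at most $\Delta$ has a row system of order $k$ and value $v$, then $f_\Delta(k+1)\ge v+1$. Moreover,
$$g_\Delta(k+k')\ge g_\Delta(k)+g_\Delta(k'),\qquad g_\Delta(1)\ge\lfloor\Delta/2\rfloor .$$

*Proof.* For each row $\rho$, take as colours $|\rho|-1$ copies of the set given by (R2). Only $|\rho|-1$ colours meet $\rho$, so no rainbow set contains $\rho$. By (R1), there is no rainbow stable $(k+1)$-set.

For superadditivity, take the disjoint union of two additive systems. A stable $(k+k'+1)$-set has at least $k+1$ vertices in the first graph or at least $k'+1$ in the second, which gives (R1). For (R2), combine (R2) in one graph with (R3) in the other. For (R3), use (R3) in both.

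For the last inequality, take the complete multipartite graph with one part of size one and $\lfloor\Delta/2\rfloor$ parts of size two. The parts of size two are the rows. ∎

## 4. Fixed degree

### Proof of Theorem 1(a)

Let $q$ be an integer nearest to $(\Delta+2)/4$, and put $e=\Delta+2-2q$. Then $q\ge2$ and
$$qe=\frac{(\Delta+2)^2}{8}-2\left(q-\frac{\Delta+2}4\right)^2\ge\frac{\Delta(\Delta+4)}8 .$$
Let $t$ be a positive integer, and put $T=\lceil(t+q^\Delta)/e\rceil$.

**Registers.** A *register* has vertices $(i,v)$, where $i\in\mathbb Z_T$ and $v\in\{0,\dots,q-1\}$. We call $v$ the *symbol* of the vertex. The vertices with a given $i$ form a clique, and $(i,v)$ is joined to $(i+1,v')$ whenever $v>v'$. Degrees within a register are at most $2q-2$.

Suppose a stable set meets all $T$ cliques of a register. Its symbols satisfy $v_i\le v_{i+1}$ around the cycle, so they are all equal.

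Take $\Delta$ disjoint registers, numbered $0,\dots,\Delta-1$.

**Clauses.** A *word* is a sequence $w=(w_0,\dots,w_{\Delta-1})$ of symbols. Let $w^b$ be the constant word with symbol $b$. For $1\le p\le\Delta-1$, obtain $w^{b,p}$ from $w^b$ by changing coordinate $p$ to $b+1 \pmod q$. Call the words $w^{b,p}$ *special*.

A *$w$-clause* is a new clique $\{c_0,\dots,c_{\Delta-1}\}$ in which each $c_r$ is joined to one vertex with symbol $w_r$ in register $r$. Add $t$ clauses for each constant word, and one clause for each other non-special word.

At most $t+q^\Delta\le eT$ clause edges go to a given symbol of a given register. Distribute them so that each register vertex receives at most $e$. The maximum degree is then at most $\Delta$.

The graph is partitioned into $(q+\Delta/e)t+O_\Delta(1)$ cliques. Given large $n$, choose $t=n/(q+\Delta/e)-O_\Delta(1)$ so that this number is at most $n$. Add isolated vertices, regarded as cliques, to make it exactly $n$.

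**Rows.** For each symbol $b$ and each $1\le p\le\Delta-1$, let $\rho_{b,p}$ consist of the vertices $c_p$ of the $t$ clauses for $w^b$. We check that these sets form a row system of order $n-1$.

A stable $n$-set $S$ meets every clique of the partition. In register $r$ it therefore consists of all the vertices with some symbol $y_r$. If $S$ contains the vertex $c_r$ of a $w$-clause, then $y_r\ne w_r$. So $y$ differs from every non-special word, and $y=w^{b,p}$ for some $b,p$. This word differs from $w^b$ only in coordinate $p$, so $S\supseteq\rho_{b,p}$. This proves (R1).

For (R2), set the registers according to $y=w^{b,p}$. Choose $c_p$ in the $w^b$-clauses, and $c_0$ in the clauses of the other constant words. In each remaining $w$-clause choose some $c_r$ with $w_r\ne y_r$. Add the isolated vertices. The result is a stable $n$-set that contains $\rho_{b,p}$ and meets no other row.

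The value of the system is
$$q(\Delta-1)(t-1)=\frac{\Delta-1}{1+\Delta/(qe)}\,n-O_\Delta(1)\ge\frac{(\Delta-1)(\Delta+4)}{\Delta+12}\,n-O_\Delta(1),$$
and Lemma 4 applies. The last coefficient equals $\Delta-9+104/(\Delta+12)$. It exceeds $\Delta/2+1$ exactly when $\Delta^2-8\Delta-32>0$, which holds for $\Delta\ge11$. ∎

### Proof of Theorem 3

We make the registers robust using cubic expanders [3]. There is $\eta>0$ such that, for every even $T\ge4$, some cubic graph $X_T$ on $T$ vertices has at least $\eta|A|$ edges leaving each vertex set $A$ with $|A|\le T/2$.

After at most $d$ vertices are deleted from $X_T$, the components of size at most $T/2$ have total size at most $3d/\eta$. So all but at most $\beta d$ vertices of $X_T$ lie in a single remaining component, where $\beta=1+3/\eta$.

A register now has a clique $\{(i,v):0\le v<q\}$ for each vertex $i$ of $X_T$. Join $(i,v)$ to $(i',v')$ whenever $ii'$ is an edge of $X_T$ and $v\ne v'$. Degrees within a register are $4q-4$. Let $q$ be an integer nearest to $(\Delta+4)/8$, and put $e=\Delta+4-4q$. Then $q\ge2$ and $qe\ge\Delta(\Delta+8)/16$.

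Put $d=n-m$ and $\ell=\lceil\beta q\Delta^2d\rceil+d+1$. Repeat the previous construction with $t$ clauses for each constant word and $\ell$ clauses for each other non-special word. Let $T$ be the least even integer with $T\ge4$ and $eT\ge t+\ell q^\Delta$. Choose
$$t=\frac{n}{q+\Delta/e}-O_\Delta(\ell)$$
so that there are at most $n$ cliques, and pad to exactly $n$. We may assume $t\ge\ell$, since otherwise $n=O_\Delta(d+1)$ and the theorem is trivial. The proof of (R2) is unchanged. For each row, take as colours $t-\ell$ copies of the set it provides.

Let $S$ be a stable $m$-set. It misses exactly $d$ cliques. In each register $r$, it therefore selects a common symbol $y_r$ in all but at most $\beta d$ cliques. Call the other cliques of the register *bad*.

Call a clause *bad* if $S$ misses it or it is joined to a bad clique. There are at most $d+(\Delta\beta d)(q\Delta)<\ell$ bad clauses. In any other $w$-clause, $S$ contains a vertex $c_r$ with $y_r\ne w_r$. As before, $y=w^{b,p}$ for some $b,p$, and $S$ contains more than $t-\ell$ vertices of $\rho_{b,p}$. Only $t-\ell$ colours meet this row, so $S$ is not rainbow. Hence
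$$f_\Delta(n,m)>q(\Delta-1)(t-\ell)\ge\frac{(\Delta-1)(\Delta+8)}{\Delta+24}\,n-O_\Delta(d+1).$$
The coefficient of $n$ exceeds $\Delta-17$. ∎

## 5. A lower bound uniform in the degree

The construction of Section 4 needs $n$ to be very large in terms of $\Delta$. We now use a much smaller controller.

**Proposition 5.** Let $K,N,B,s,a,t$ be positive integers with $N\ge2$, and let $t_1,\dots,t_B\in\{1,\dots,t\}$. Put $n=N+\sum_b t_b$. Suppose that
$$KN+1\le a\le s(KN+1),\qquad a+s+K\le\Delta,\qquad (Ks+1)t+2(K+1)B\le\Delta. \tag{9}$$
Then $g_\Delta(n-1)\ge a(n-N-B)$.

*Proof.* **The controller.** Put $L=(K+1)N$. The controller has vertex set $\{1,\dots,BL\}$, divided into segments $J_b=\{(b-1)L+1,\dots,bL\}$. Join $u<w$ if $w-u$ equals $jN$ or $jN+1$ for some $j\ge1$. Also join $bL$ to $bL+1$ for $1\le b<B$.

The $N$ residue classes modulo $N$ are cliques of size $(K+1)B$. A vertex has no more neighbours at distances $jN+1$ than at distances $jN$. So degrees within the controller are less than $2(K+1)B$.

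A *window* is an interval $S_\sigma=\{\sigma,\dots,\sigma+N-1\}$ contained in a segment $J_b$. We then call $\sigma$ a *state* of $b$. Each $b$ has $KN+1$ states.

The stable $N$-sets of the controller are exactly the windows. Windows are clearly stable. Conversely, a stable $N$-set meets every residue class. Let $\sigma$ be its least element, and suppose it contains $\sigma+i$, where $0\le i\le N-2$. Its element congruent to $\sigma+i+1$ is $\sigma+i+1+jN$ for some $j\ge0$, and stability forces $j=0$. By induction the set is an interval. The edges between $bL$ and $bL+1$ confine it to one segment.

For a state $\sigma$ of $b$, put
$$X_\sigma=J_b\cap\{\sigma-1-jN,\ \sigma+N+jN:\ j\ge0\}.$$
These sets have three properties.

1. $X_\sigma$ misses $S_\sigma$ and meets every other window $S_\tau\subseteq J_b$. If $\tau<\sigma$, it contains the element of $S_\tau$ congruent to $\sigma-1$. If $\tau>\sigma$, it contains the element congruent to $\sigma$.
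2. $|X_\sigma|\le K+1$, since its elements differ pairwise by at least $N$.
3. A vertex $u\in J_b$ lies in $X_\sigma$ for at most $K$ states $\sigma$. Such states have the form $u+1+jN$ or $u-N-jN$ with $j\ge0$, so their windows are disjoint subsets of $J_b\setminus\{u\}$.

**The blocks.** For each $b$, take a new linearly ordered set $\Lambda_b$ of $a$ *labels*. Assign a state of $b$ to each label so that every state receives between $1$ and $s$ labels. This is possible by (9). For each $i\in\mathbb Z_{t_b}$, add a clique
$$\{d_{b,i}\}\cup\{x_{\lambda,i}:\lambda\in\Lambda_b\}.$$
Then add the following edges.

* Join $d_{b,i}$ to the $K+1$ multiples of $N$ in $J_b$.
* Join $x_{\lambda,i}$ to all of $X_\sigma$, where $\sigma$ is the state of $\lambda$.
* Join $x_{\lambda,i}$ to $x_{\mu,i+1}$ whenever $\lambda>\mu$ and the two labels have the same state.

A block vertex has degree at most $a+(K+1)+(s-1)$. A controller vertex has degree at most $2(K+1)B+t+Kst$. By (9), both are at most $\Delta$.

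**The rows.** For $\lambda\in\Lambda_b$, put $\rho_\lambda=\{x_{\lambda,i}:i\in\mathbb Z_{t_b}\}$.

The graph is partitioned into $n$ cliques, so a stable $n$-set $S$ meets each of them. In the controller, $S$ is a window $S_\sigma$ in some segment $J_b$. This window contains a multiple of $N$, so $S$ contains no $d_{b,i}$. By property 1, the vertex of $S$ in the $i$th clique of block $b$ is $x_{\lambda_i,i}$ for a label $\lambda_i$ of state $\sigma$. Stability gives $\lambda_i\le\lambda_{i+1}$ around the cycle. So the labels are equal, and $S$ contains a row. This proves (R1).

For (R2), let $\lambda\in\Lambda_b$ have state $\sigma$, and take $\rho_\lambda\cup S_\sigma$ together with all $d_{b',i}$ for $b'\ne b$. For (R3), take $\{1,\dots,N-1\}$ together with all the vertices $d_{b,i}$. The value is $a\sum_b(t_b-1)=a(n-N-B)$. ∎

### Proof of Theorem 1(b)

Take $N=B=t=t_1=t_2=t_3=3$. Then $n=12$, and Proposition 5 gives $g_\Delta(11)\ge6a$ whenever (9) holds.

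The values $K=5$, $s=17$, $a=272$ satisfy (9) for $\Delta=294$. So $f_{294}(12)\ge1633$.

For $\Delta\ge1500$, the values $K=10$, $s=\lfloor\Delta/33\rfloor$, $a=31s$ satisfy (9). Hence
$$g_\Delta(11)\ge\frac{186(\Delta-32)}{33}>11\left(\frac\Delta2+1\right)+10 .$$
For general $n\ge12$, write $n-1=11u+v$ with $u\ge1$ and $0\le v\le10$. Lemma 4 gives
$$f_\Delta(n)-1\ge u\,g_\Delta(11)+v\lfloor\Delta/2\rfloor>(n-1)(\lfloor\Delta/2\rfloor+1)=(n-1)\left\lceil\frac{\Delta+1}2\right\rceil .\qquad∎$$

### Proof of the lower bound in Theorem 2

If $n<16$ or $\Delta<1000$, the bound is trivial for large $C$. So assume $n\ge16$ and $\Delta\ge1000$.

**Case 1: $\Delta\ge100\sqrt n$.** Put
$$t=\lfloor\sqrt n\rfloor,\quad K=\left\lfloor\sqrt{\Delta/t}\right\rfloor,\quad s=K-3,\quad a=\Delta-2K,\quad N=\left\lceil\frac{\Delta}{Ks}\right\rceil .$$
Then $t\ge4$, $K\ge10$ and $K^2t\le\Delta<(K+1)^2t$. Since $(K+1)^2\le(K+8)(K-3)$, we have
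$$t\le N\le t+8t/K+1<n .$$
Put $B=\lceil(n-N)/t\rceil$. Since $n\le t^2+2t$, we have $B\le t+1$. Choose $t_1,\dots,t_B\in\{1,\dots,t\}$ with sum $n-N$.

The conditions (9) hold, because
$$KN+1\le3Kt\le a\le\Delta\le sKN,\qquad a+s+K=\Delta-3,$$
and
$$(Ks+1)t+2(K+1)B\le K^2t-(K-3)t+2K+2\le K^2t\le\Delta .$$
As $K=\Theta(\Delta^{1/2}n^{-1/4})$, Proposition 5 gives
$$g_\Delta(n-1)\ge\Delta\left(n-2t-\frac{8t}K-2\right)-2Kn\ge\Delta n-2\Delta\sqrt n-O\left(\Delta+\Delta^{1/2}n^{3/4}\right). \tag{10}$$

**Case 2: $\Delta<100\sqrt n$.** Put $n_0=\lfloor(\Delta/100)^2\rfloor$, so $100\le n_0<n$. Split $n-1$ into $\lceil(n-1)/(n_0-1)\rceil$ nearly equal integers $k_i$. Then $n_0/3\le k_i\le n_0-1$.

Case 1 applies with $k_i+1$ in place of $n$, and $\Delta=O(\sqrt{k_i})$. So (10) gives $g_\Delta(k_i)\ge\Delta k_i-O(k_i)$. By superadditivity,
$$g_\Delta(n-1)\ge\Delta(n-1)-O(n).$$

In both cases Lemma 4 gives the required bound on $f_\Delta(n)$. ∎

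## 6. Remaining questions

These results do not decide whether the conjectured formula holds for $3\le\Delta\le10$, or for $4\le n\le11$. I also do not know whether the term $\Delta^{1/2}n^{3/4}$ can be removed from Theorem 2. It is already $O(\Delta+n)$ when $\Delta\le\sqrt n$ or $\Delta\ge n^{3/2}$.
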